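\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sU}{\mathsf U}
\newcommand{\sM}{\mathsf M}

\begin{document}

\begin{center}
{\Large\bf Entanglement across an interface in XX and Ising chains:\\
Quasiparticle clusters and a proof of the hydrodynamic limit}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We determine the entanglement dynamics of the XX chain with a step in the magnetic field and an arbitrary local change of the couplings. The two halves start in Gaussian states with unit cells of any size. Using wave packets whose width is proportional to their distance from the interface, we prove a formula for the hydrodynamic limit of the von Neumann and R\'enyi entropies. For two-site states, including the homogeneous N\'eel state, the result is explicit and involves groups of four quasiparticles. It shows that a recently conjectured growth rate is a strict upper bound when quasiparticles from both sides are partially reflected at the same energies. The same holds in the Ising chain. For larger unit cells the interface can join infinitely many quasiparticles into one cluster. In the presence of a defect the rate is then not fixed by the transmission coefficient, and it can jump when an infinitesimal step is switched on.
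}

\section{Introduction}
\label{sec:intro}

Much of our understanding of entanglement out of equilibrium rests on the quasiparticle picture~\cite{CC,FC,AC}. A quench creates entangled pairs, the pairs fly apart, and the entropy of a region counts those that it shares with its complement. For free fermions with a homogeneous Hamiltonian, the picture has been extended to inhomogeneous initial states~\cite{BFPC} and to states that emit finite multiplets instead of pairs~\cite{BTC,BC,SA,GB}.

A defect adds a second mechanism, because it splits each quasiparticle into a reflected and a transmitted part. The resulting entropy is well understood for domain walls~\cite{EP,CSRC} and for steady states between two reservoirs~\cite{FG}. A phase-space description of the correlation spectrum of a gas expanding through a defect was given in~\cite{Naik}. Less is known when entangled pairs arrive from both sides. Capizzi and Eisler~\cite{CE} proposed a quasiparticle ansatz for the half-chain entropy of two identical chains joined by a defect. Fraenkel and Rylands~\cite{FR} described two pairs meeting at an impurity in dual-unitary circuits, where all quasiparticles have the same speed.

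Here we study the XX chain
\begin{equation}
\label{eq:spin}
H=-\frac12\sum_x\left(\sigma^+_x\sigma^-_{x+1}+\sigma^-_x\sigma^+_{x+1}\right)+\frac12\sum_x h_x\sigma^z_x,
\end{equation}
with $h_x=h_L$ for $x\le0$ and $h_x=h_R$ for $x\ge1$. Di Pasquale, Rottoli and Alba~\cite{DRA} conjectured that the entropy between the two halves grows at the rate
\begin{equation}
\label{eq:conj}
\Gamma_{\rm conj}=\int\frac{dE}{2\pi}\,\big[s(Tn_L)+s(Tn_R)\big],\qquad s(x)=-x\ln x-(1-x)\ln(1-x).
\end{equation}
Here $T$ is the transmission probability at energy $E$, and $n_{L/R}$ are the occupations of the incoming modes. Their numerical data supported~\eqref{eq:conj} in the Ising chain, but in the XX chain they did so only if one half was empty. Alba and Rottoli~\cite{AR} then solved the dynamics of the two-point function of~\eqref{eq:spin} and extracted its local and cross-interface parts in the hydrodynamic limit by stationary phase. From these they recovered the entropy for a N\'eel state joined to the vacuum. They left open the remaining long-distance correlations, and with them the entropy after the quench from the homogeneous N\'eel state.

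We solve this problem for periodic Gaussian states of any period and for any local modification of the interface. The main result is Eq.~\eqref{eq:main}. It expresses the hydrodynamic limit of the entropies through a sparse matrix on classical phase space, built from the initial state and the scattering matrix. Its consequences are as follows.
\begin{itemize}
\item For two-site states the exact rate is~\eqref{eq:rate}. It equals~\eqref{eq:conj} if and only if $T(1-T)n_Ln_R=0$ at almost every energy, and is strictly smaller otherwise. This is also true in the Ising chain.
\item For the N\'eel state we find all the correlations between quasiparticles, Eq.~\eqref{eq:quartet}, and the entropy of any union of intervals, for instance~\eqref{eq:interval}.
\item For larger unit cells, the groups of linked quasiparticles can be infinite. With a defect, the rate depends on more than $T$ and can be discontinuous at $h_L=h_R$, Eq.~\eqref{eq:jump}.
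\end{itemize}
We use two standard tools: the reduction of entropies to moments~\cite{FC}, and semiclassical analysis with coherent states~\cite{Simon,Hagedorn}. What makes them effective here is a family of packets that is asymptotically closed under both the initial correlations and the scattering, although the velocity changes at the interface.

Section~\ref{sec:model} defines the setting. In Section~\ref{sec:dyn} we evolve the wave packets, and in Section~\ref{sec:hydro} we prove the main result and apply it to two-site states and to the Ising chain. Section~\ref{sec:cells} treats larger unit cells. Section~\ref{sec:checks} compares with known limits, and Section~\ref{sec:conc} lists open problems.

\section{Tight-binding chain, initial states and stationary scattering}
\label{sec:model}

In terms of Jordan-Wigner fermions $H=\sum_{xy}\cH_{xy}c^\dagger_xc_y$ up to a constant, with
\begin{equation}
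\cH_{xy}=-\tfrac12(\delta_{x,y+1}+\delta_{x,y-1})+h_x\delta_{xy}.
\end{equation}
We allow finitely many fields and hoppings to be changed arbitrarily, provided that no hopping vanishes. We call the unmodified chain the \emph{pure step}, and set $\Delta=|h_L-h_R|$. Sites are labelled by a side $\alpha\in\{L,R\}$ and a distance $j\ge1$, with $x=j$ on the right and $x=1-j$ on the left.

The correlation matrix $C_{xy}=\langle c_y^\dagger c_x\rangle$ satisfies $0\le C\le1$ and evolves as $C(t)=e^{-i\cH t}Ce^{i\cH t}$. If $P_A$ projects on a set of sites $A$, the entropy of a Gaussian state is~\cite{Peschel}
\begin{equation}
S_A(t)=\Tr s\big(P_AC(t)P_A\big).
\end{equation}
For the R\'enyi entropy of index $a>0$, replace $s(x)$ by $(1-a)^{-1}\ln[x^a+(1-x)^a]$. If $A$ is disconnected, these are the entropies of the fermions rather than of the spins.

We consider number-conserving Gaussian states that have period $p_\alpha$ far from the origin on side $\alpha$:
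\begin{equation}
\label{eq:state}
C_{\alpha j,\beta j'}=\delta_{\alpha\beta}\sum_{m=0}^{p_\alpha-1}e^{2\pi i mj/p_\alpha}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\hat c_{\alpha,m}(k)\,e^{ik(j-j')}+B_{\alpha j,\beta j'}.
\end{equation}
The $\hat c_{\alpha,m}$ are bounded functions on the circle with finitely many discontinuities. The term $B$ describes boundary effects, and we require its column $(\beta,j')$ to have $\ell^2$ norm $O(j'^{-1/2})$. Periodic occupation patterns, dimer states, Fermi seas and thermal states of the two halves are all of this form. We call a state \emph{pure and short-ranged} if $C^2=C$ and $|C_{xy}|\le Ke^{-\mu|x-y|}$ for some $K$ and $0<\mu\le1/2$.

Let us recall the stationary problem. Fix an energy $E\ne h_L\pm1,h_R\pm1$. Side $\alpha$ is \emph{open} if $E=h_\alpha-\cos k_\alpha$ with $k_\alpha\in(0,\pi)$, and then $v_\alpha=\sin k_\alpha$. Suppose that at least one side is open. The bounded solutions of $\cH\psi=E\psi$ are
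\begin{equation}
\label{eq:scatt}
\psi=\sum_{\beta\ \rm open}v_\beta^{-1/2}\big(a_\beta e^{-ik_\beta j}+b_\beta e^{ik_\beta j}\big)\mathbf 1_\beta+\psi^{\rm loc}.
\end{equation}
Here $\mathbf 1_\beta$ is the indicator of side $\beta$. The part $\psi^{\rm loc}$ has finite support on an open side and decays exponentially on a closed one.

Since the equation is a three-term recursion, the dimension of this solution space is the number of open sides. Current conservation gives $\sum|a_\beta|^2=\sum|b_\beta|^2$. Hence $a=0$ forces $b=0$, and then $\psi=0$. It follows that $a$ can be chosen freely and that $b=\cS(E)a$, with $\cS(E)$ unitary and continuous in $E$ and in the couplings. On the set $\mathcal B$ of energies where both sides are open we put $T=|\cS_{RL}|^2$. Elsewhere $T=0$, and always $R=1-T$. For the pure step~\cite{DRA,AR},
\begin{equation}
\label{eq:Rstep}
R=\frac{\sin^2[(k_L-k_R)/2]}{\sin^2[(k_L+k_R)/2]},\qquad E\in\mathcal B .
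\end{equation}

\section{Dynamics of the two-point function on wave packets}
\label{sec:dyn}

The hydrodynamic limit is $N\to\infty$ with $t=N\tau$ and $A=N\cA\cap\mathbb Z$. The time $\tau>0$ and the finite union of intervals $\cA\subset\mathbb R$ are fixed.

\subsection{Phase space and quasiparticle clusters}
\label{sec:phase}

A quasiparticle is a point $\omega=(\alpha,\xi,k)$. It starts on side $\alpha$ at distance $N\xi$ from the origin, has energy $E=h_\alpha-\cos k$, and moves away from the origin with velocity $\sin k$. We write
\begin{equation}
\int d\omega=\sum_\alpha\int_0^\infty d\xi\int_{-\pi}^{\pi}\frac{dk}{2\pi},\qquad X(\omega)=\pm|\xi+\tau\sin k|,
\end{equation}
with the plus sign for $\alpha=R$. Thus $X(\omega)$ would be the final position if the interface were a mirror.

Quasiparticles are grouped in two ways. A \emph{multiplet} consists of the $p_\alpha$ points $(\alpha,\xi,k+2\pi m/p_\alpha)$. A \emph{collision} $(E,\sigma)$, with $0<\sigma<\tau$, consists of the one or two points
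\begin{equation}
\omega_\beta=(\beta,\,v_\beta\sigma,\,-k_\beta),\qquad\beta\text{ open},
\end{equation}
which reach the origin with energy $E$ at time $N\sigma$. A \emph{cluster} is a class of the equivalence relation generated by the two groupings. Every cluster is countable.

Passing to another member of a multiplet preserves $d\omega$. So does passing to the other member of a collision, because on both sides
\begin{equation}
\label{eq:measure}
d\xi\,dk=d\sigma\,dE .
\end{equation}
Call $\omega$ exceptional if $E$ is one of the four band edges, if some $\hat c_{\alpha,m}$ is discontinuous at $k$, or if $X(\omega)\in\{0\}\cup\partial\cA$. These points form a null set. There are countably many compositions of the two moves, so the clusters containing an exceptional point also form a null set. We discard these clusters from now on.

Let $|\omega\rangle$ be orthonormal vectors, $\langle\omega'|\omega\rangle=\delta_{\omega'\omega}$ with a Kronecker delta. We define
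\begin{gather}
\sC|\alpha,\xi,k\rangle=\sum_m\hat c_{\alpha,m}(k)\,|\alpha,\xi,k+2\pi m/p_\alpha\rangle,\qquad
\sP|\omega\rangle=\mathbf 1_{\cA}(X(\omega))\,|\omega\rangle,\\
\sU|\omega_\alpha\rangle=\sum_\beta\cS_{\beta\alpha}(E)\,|\omega_\beta\rangle\quad\text{in a collision},\qquad
\sU|\omega\rangle=|\omega\rangle\quad\text{otherwise},
\end{gather}
and set $\sC_\tau=\sU\sC\sU^\dagger$ and $\sQ=\sU^\dagger\sP\sU$. These are bounded sparse matrices that act within each cluster. The natural trace on such matrices, familiar from measured equivalence relations~\cite{FM}, is
\begin{equation}
\tr\mathsf X=\int d\omega\,\langle\omega|\mathsf X|\omega\rangle .
\end{equation}
We will only need this integral over regions $\xi<\Lambda$ with $\Lambda\ge\tau$. Such a region is a union of clusters and has measure $2\Lambda$. Since the moves preserve $d\omega$, the integral can be regrouped into ordinary traces over multiplets, or over collisions. Therefore $\sC$, $\sU$ and $\sP$ can be cycled under $\tr$.

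\subsection{Wave packets}

Fix a smooth real function $g$ supported in $[-1,1]$ with $\int g^2=1$, and let $w=N^{2/3}$. To $\omega=(\alpha,\xi,k)$ we associate the packet
\begin{equation}
\phi_\omega=F_\xi(j)\,e^{ikj}\,\mathbf 1_\alpha,\qquad F_\xi(y)=\frac1{\sqrt{w\xi}}\,g\Big(\frac{y-N\xi}{w\xi}\Big).
\end{equation}
The width is chosen proportional to $\xi$ so that
\begin{equation}
\label{eq:scale}
v^{-1/2}F_\sigma(y/v)=F_{v\sigma}(y).
\end{equation}
As a result, the two packets of a collision reach the origin with the same profile in time. We need three properties of the packets.

First, they are asymptotically orthonormal:
\begin{equation}
\label{eq:ortho}
\langle\phi_{\omega'}|\phi_\omega\rangle\to\delta_{\omega'\omega}.
\end{equation}
If the sides or the values of $\xi$ differ, the supports are eventually disjoint. If only the momenta differ, summation by parts gives $O(1/w)$. For $\omega'=\omega$ the overlap is a Riemann sum for $\int g^2$.

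Second, they resolve the identity:
\begin{equation}
\label{eq:resol}
N\int d\omega\,|\phi_\omega\rangle\langle\phi_\omega|=\kappa_N\,\mathbb I,\qquad
\kappa_N=\int\frac{g(u)^2\,du}{1+uw/N}\to1 .
\end{equation}
Indeed, the integral over $k$ makes the left side diagonal. The substitution $u=(j-N\xi)/(w\xi)$ then gives $\kappa_N$ for every $j$.

Third, the initial correlation matrix acts on them as $\sC$:
\begin{equation}
\label{eq:Cphi}
C\phi_\omega=\sum_{\omega'}\sC_{\omega'\omega}\,\phi_{\omega'}+o(1).
\end{equation}
Here and below, errors in vectors are measured in the $\ell^2$ norm at fixed $\omega$. To see~\eqref{eq:Cphi}, note that a shift by one site multiplies $\phi_\omega$ by $e^{ik}$ up to $O(1/w)$. Its Fourier weight therefore concentrates at $k$, and the Fourier multiplier $\hat c_{\alpha,m}$ acts as the number $\hat c_{\alpha,m}(k)$ up to $o(1)$. The factor $e^{2\pi imj/p_\alpha}$ shifts $k$ exactly. Finally, $\phi_\omega$ has $\ell^1$ norm $O(w^{1/2})$ and sits at distance of order $N$, so $\|B\phi_\omega\|=O(\sqrt{w/N})$.

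\subsection{Crossing the interface}
\label{sec:cross}

We now evolve the packets. By Duhamel's formula, any trial function $\Psi(t')$ satisfies
\begin{equation}
\label{eq:duhamel}
\|e^{-i\cH t}\Psi(0)-\Psi(t)\|\le\int_0^tdt'\,\|(i\partial_{t'}-\cH)\Psi(t')\|.
\end{equation}
Away from the interface, consider the free packet $e^{-iEt'}e^{ikj}F_\xi(j-t'\sin k)$. When $F_\xi$ is Taylor expanded, the terms with $F_\xi$ and $F_\xi'$ cancel in the residual $(i\partial_{t'}-\cH)\Psi$. What remains is $O(w^{-5/2})$ on $O(w)$ sites, and has norm $O(w^{-2})$.

If $\omega$ does not collide, the free packet stays at distance of order $N$ from the origin. Then $e^{-i\cH t}\phi_\omega=\eta_\omega+O(Nw^{-2})$, where
\begin{equation}
\eta_\omega=e^{-iEt}e^{ikj}F_\xi(j-t\sin k)\,\mathbf 1_\alpha .
\end{equation}
If $\omega$ collides, we define $\eta_\omega$ by the same expression with $j\to-j$. In both cases $\eta_\omega$ is supported within $O(w)$ of the site $NX(\omega)$.

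Let $\omega=\omega_\alpha$ belong to the collision $(E,\sigma)$. Take the solution~\eqref{eq:scatt} with $a_\beta=\delta_{\beta\alpha}$ and $b_\beta=\cS_{\beta\alpha}$, and set
\begin{equation}
\label{eq:trial}
e^{iEt'}\Psi(t')=\sum_{\beta\ \rm open}\frac{\mathbf 1_\beta}{\sqrt{v_\beta}}
\Big[a_\beta e^{-ik_\beta j}F_\sigma\Big(t'+\frac j{v_\beta}\Big)+b_\beta e^{ik_\beta j}F_\sigma\Big(t'-\frac j{v_\beta}\Big)\Big]+F_\sigma(t')\psi^{\rm loc}.
\end{equation}
Since $0<\sigma<\tau$, Eq.~\eqref{eq:scale} gives $\Psi(0)=\phi_\omega$ and $\Psi(t)=\sum_\beta\cS_{\beta\alpha}\eta_{\omega_\beta}$ for large $N$.

Beyond a fixed distance on each open side, $\Psi$ is a sum of free packets and the residual has norm $O(w^{-2})$. On the remaining sites and their neighbours, $\psi$ is square summable and $e^{iEt'}\Psi=F_\sigma(t')\psi+\zeta$. The correction $\zeta$ lives on finitely many sites, and both $\zeta$ and $\partial_{t'}\zeta$ are $O(w^{-3/2})$. Because $(\cH-E)\psi=0$ and $F'_\sigma=O(w^{-3/2})$, the residual on these sites has norm $O(w^{-3/2})$. It also vanishes outside a time window of length $O(w)$.

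The right side of~\eqref{eq:duhamel} is thus $O(Nw^{-2}+w^{-1/2})$. For every $\omega$, colliding or not, we obtain
\begin{equation}
\label{eq:Uphi}
e^{-i\cH t}\phi_\omega=\sum_{\omega'}\sU_{\omega'\omega}\,\eta_{\omega'}+O(N^{-1/3}).
\end{equation}
No assumption on bound states of $\cH$ was needed.

The blocks of $\sU$ are finite and unitary, so~\eqref{eq:Uphi} can be inverted to give $e^{i\cH t}\eta_\omega=\sum_{\omega'}(\sU^\dagger)_{\omega'\omega}\phi_{\omega'}+o(1)$. Together with~\eqref{eq:ortho} and~\eqref{eq:Cphi}, this yields the two-point function between any two packets, however far apart:
\begin{equation}
\label{eq:corr}
\lim_{N\to\infty}\langle\eta_{\omega'}|C(t)|\eta_\omega\rangle=\langle\omega'|\sC_\tau|\omega\rangle .
\end{equation}

\section{Hydrodynamic limit}
\label{sec:hydro}

We now pass from matrix elements to spectra. The operator $P_AC(t)P_A$ is unitarily equivalent to $QCQ$, where $Q=e^{i\cH t}P_Ae^{-i\cH t}$. For large $N$ we have $P_A\eta_\omega=\mathbf 1_\cA(X(\omega))\eta_\omega$. Eq.~\eqref{eq:Uphi} and its inverse then give $Q\phi_\omega=\sum_{\omega'}\sQ_{\omega'\omega}\phi_{\omega'}+o(1)$.

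Both $C$ and $Q$ are contractions, and each maps a packet to finitely many packets up to $o(1)$. We may therefore iterate. For every noncommutative polynomial $W$,
\begin{equation}
\label{eq:words}
\langle\phi_{\omega'}|W(C,Q)|\phi_\omega\rangle\to\langle\omega'|W(\sC,\sQ)|\omega\rangle .
\end{equation}
In particular $0\le\sC\le1$, and $\sC$ is a projector if $C$ is.

Let $f$ be H\"older continuous on $[0,1]$ with $f(0)=0$. We treat two cases:
\begin{itemize}
\item[(i)] $\cA$ is bounded;
\item[(ii)] $\cA$ is a half-line, the state is pure and short-ranged, and $f(x)=f(1-x)$.
\end{itemize}
In case (i) put $Y=C^{1/2}Q$ and $\mu=1/2$. In case (ii) put $Y=(1-Q)CQ$. Then $Z=Y^\dagger Y$ equals $QCQ$ in case (i), and $QCQ-(QCQ)^2$ in case (ii). In both cases $f(QCQ)=\varphi(Z)$, with $\varphi$ continuous and $|\varphi(z)|\le{\rm const}\cdot z^\gamma$ for some $0<\gamma\le1$. Let $\mathsf Z$ be the same polynomial in $\sC$ and $\sQ$. The argument has three steps.

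\paragraph{Light cone.}
Since $\cH$ is tridiagonal, the exponential series gives $|(e^{-i\cH t})_{xy}|\le\exp(e\|\cH\|t-|x-y|)$. Let $D$ be multiplication by $e^{\mu j/2}$. The Schur test gives $\|D^{-1}e^{-i\cH t}D\|\le e^{O(N)}$.

Write $\|\cdot\|_2$ for the Hilbert-Schmidt norm. In case (i), $\|P_AD\|_2\le e^{O(N)}$. In case (ii), $|C(t)_{xy}|\le e^{O(N)}e^{-\mu|x-y|}$. The matrix $(1-P_A)C(t)P_A$ only connects sites on opposite sides of the endpoint of $A$, so $\|(1-P_A)C(t)P_AD\|_2\le e^{O(N)}$. In both cases it follows that $\|YD\|_2\le e^{O(N)}$.

Let $\Pi_J$ project on the sites with $j\le J$. Then there is a constant $\Lambda\ge\tau$ such that, for all $J$ and large $N$,
\begin{equation}
\label{eq:cone}
\Tr[Z(1-\Pi_J)]\le e^{\mu(\Lambda N-J)}.
\end{equation}

\paragraph{Moments.}
For an integer $q\ge1$, Eq.~\eqref{eq:resol} gives
\begin{equation}
\frac{\kappa_N}{N}\Tr Z^q=\int d\omega\,\langle\phi_\omega|Z^q|\phi_\omega\rangle .
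\end{equation}
We split the integral into three regions.

Packets with $\xi<\epsilon$ are supported in $j\le2\epsilon N$. By~\eqref{eq:resol} they contribute at most $4\epsilon\kappa_N$.

Packets with $\xi>4\Lambda$ are supported in $j>2\Lambda N$. Since $Z^q\le Z$, they contribute at most $\kappa_NN^{-1}\Tr[Z(1-\Pi_{2\Lambda N})]$, which tends to zero. By Fatou's lemma, $\mathsf Z|\omega\rangle=0$ for almost every such $\omega$.

For $\epsilon\le\xi\le4\Lambda$ the integrand is uniformly bounded and converges pointwise by~\eqref{eq:words}. Dominated convergence, followed by $\epsilon\to0$, gives $N^{-1}\Tr Z^q\to\tr\mathsf Z^q$.

\paragraph{From moments to entropies.}
By~\eqref{eq:cone} and the min-max principle, the $(2J+1)$-th largest eigenvalue of $Z$ is at most $e^{\mu(\Lambda N-J)}$. Hence all eigenvalues beyond the first $4\Lambda N+2$ contribute $o(1)$ to $\Tr Z^\gamma$. Choose a polynomial $\varphi_\epsilon$ with $\varphi_\epsilon(0)=0$ and $\sup|\varphi-\varphi_\epsilon|\le\epsilon$. Then
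\begin{equation}
|\Tr(\varphi-\varphi_\epsilon)(Z)|\le(4\Lambda N+2)\epsilon+o(1),\qquad|\tr(\varphi-\varphi_\epsilon)(\mathsf Z)|\le8\Lambda\epsilon .
\end{equation}
Letting $N\to\infty$ and then $\epsilon\to0$, we arrive at our main result.

\medskip\noindent{\bf Theorem.} {\it For every interface and initial state of Section~\ref{sec:model}, and in both cases (i) and (ii),}
\begin{equation}
\label{eq:main}
\boxed{\ \lim_{N\to\infty}\frac1N\Tr f\big(P_AC(t)P_A\big)=\tr f(\sQ\sC\sQ)=\int d\omega\,\langle\omega|f(\sP\sC_\tau\sP)|\omega\rangle .\ }
\end{equation}
The second equality follows by cycling $\sU$. The theorem covers the von Neumann entropy and all R\'enyi entropies. In case (i) it also gives the full counting statistics of the charge in $A$, through $f(x)=\ln[1+(e^\chi-1)x]$ with real $\chi$.

\subsection{Quasiparticle picture for two-site states}
\label{sec:two}

Let the state be pure and short-ranged, with $p_L=p_R=2$. A multiplet is now a pair $k,k+\pi$ with opposite velocities. One member moves towards the interface. The other never reaches it, and we call it the \emph{spectator}. Each collision with $E\in\mathcal B$ therefore joins a left pair and a right pair into a quartet. Its members end at
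\begin{equation}
\label{eq:positions}
-v_L(\tau-\sigma),\quad v_R(\tau-\sigma)\quad\text{(scattered)},\qquad
-v_L(\tau+\sigma),\quad v_R(\tau+\sigma)\quad\text{(spectators)}.
\end{equation}
All other clusters are pairs that stay on one side. By~\eqref{eq:measure}, Eq.~\eqref{eq:main} becomes an integral of the entropies of single clusters with the measure $dE\,d\sigma/2\pi$.

Take $\cA=(0,\infty)$, so that only quartets contribute. On each pair $\sC$ is a projector. If it has rank one, its range is spanned by
\[
u_\alpha=\sqrt{n_\alpha}\,|{\rm incoming}\rangle+e^{i\theta_\alpha}\sqrt{1-n_\alpha}\,|{\rm spectator}\rangle .
\]
If it has rank zero or two, the spectator is an eigenvector of both $\sC$ and $\sQ$. Flipping its occupation does not change the entropy, and reduces this case to rank one with $n_\alpha=0$ or $1$.

The nonzero eigenvalues of $\sQ\sC\sQ$ on the quartet are those of $\sM_{\alpha\beta}=\langle u_\alpha|\sQ|u_\beta\rangle$. Here $\sQ$ is the projector on the right spectator, plus $\cS^\dagger|R\rangle\langle R|\cS$ acting on the two incoming members. After a choice of phases,
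\begin{equation}
\label{eq:M}
\sM=\begin{pmatrix}Tn_L&\sqrt{TRn_Ln_R}\\ \sqrt{TRn_Ln_R}&1-Tn_R\end{pmatrix}.
\end{equation}
Let $\Gamma=\lim_{t\to\infty}S_A(t)/t$ denote the half-chain rate. Integrating over $0<\sigma<\tau$ gives
\begin{equation}
\label{eq:rate}
\begin{gathered}
\Gamma=\int_{\mathcal B}\frac{dE}{2\pi}\,\big[s(\nu_+)+s(\nu_-)\big],\\
\nu_\pm=\frac12\Big[1+T(n_L-n_R)\pm\sqrt{(1-Tn_L-Tn_R)^2+4TRn_Ln_R}\Big].
\end{gathered}
\end{equation}

The conjecture~\eqref{eq:conj} is what one obtains from the diagonal of~\eqref{eq:M}. It omits the interference between a fermion transmitted from one side and a fermion reflected from the other. The diagonal entries of $\sM$ are convex combinations of $\nu_\pm$, and $s$ is strictly concave. Therefore
\begin{equation}
\label{eq:strict}
\Gamma\le\Gamma_{\rm conj},\quad\text{with equality if and only if }TRn_Ln_R=0\text{ almost everywhere on }\mathcal B .
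\end{equation}
This proves the conjecture when one half is empty, and accounts for the failure observed in~\cite{DRA}.

\subsection{The homogeneous N\'eel state}

For the N\'eel state $\hat c_{\alpha,0}=1/2$ and $\hat c_{\alpha,1}=z_\alpha/2$, where $z_\alpha=\pm1$ selects the occupied sublattice. Let $z={\rm diag}(z_L,z_R)$. In the order of~\eqref{eq:positions}, the correlator~\eqref{eq:corr} of a quartet is
\begin{equation}
\label{eq:quartet}
\sC_\tau=\frac12\begin{pmatrix}\mathbb I&\cS z\\ z\cS^\dagger&\mathbb I\end{pmatrix}.
\end{equation}
The two scattered members are uncorrelated with each other. All correlations connect a scattered member to a spectator. These come from the staggered part of the initial state, which is the contribution left undetermined in~\cite{AR}.

Restricting~\eqref{eq:quartet} to the members that lie in $\cA$ gives the entropy of a quartet:
\begin{center}
\begin{tabular}{l|l}
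members in $\cA$ & entropy\\ \hline
none or all four & $0$\\
one or three & $\ln2$\\
both scattered members, or both spectators & $2\ln2$\\
one scattered and one spectator, same side & $2s\big((1+\sqrt R)/2\big)$\\
one scattered and one spectator, opposite sides & $2s\big((1+\sqrt T)/2\big)$
\end{tabular}
\end{center}
A cluster consisting of a single pair contributes $\ln2$ if exactly one member is in $\cA$, and zero otherwise. These rules determine the entropy of any finite union of bounded intervals.

As an example take $A=[1,\ell]$. Let $v=v_R=\sin k$ and $\sigma_0=\ell/(Nv)$. The members of a cluster on the right side end at $v|\tau-\sigma|$ and $v(\tau+\sigma)$, where $\sigma>\tau$ labels pairs that have not yet scattered. Exactly one of them is in $\cA$ when $|\sigma_0-\tau|<\sigma<\sigma_0+\tau$, a range of length $2\min(\tau,\sigma_0)$. Both are in $\cA$ after a collision when $0<\sigma<\min(\tau,\sigma_0-\tau)$, a range of length $\min(2\tau,\sigma_0)-\min(\tau,\sigma_0)$. Hence
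\begin{equation}
\label{eq:interval}
S_{[1,\ell]}(t)=\int_0^\pi\frac{dk}{\pi}\Big\{\min(vt,\ell)\ln2+\big[\min(2vt,\ell)-\min(vt,\ell)\big]\,s\Big(\frac{1+\sqrt R}2\Big)\Big\}+o(\ell),
\end{equation}
with $R$ evaluated at $E=h_R-\cos k$.

For the half chain,~\eqref{eq:rate} gives $\nu_\pm=(1\pm\sqrt R)/2$. For a defect between identical chains, these eigenvalues are those of the ansatz of Capizzi and Eisler~\cite{CE}, which is thereby proved for the N\'eel state.

For the pure step with $0<\Delta<2$, let $\rho=\sqrt R$. Combining~\eqref{eq:Rstep} with $|\cos k_L-\cos k_R|=\Delta$ gives $\sin^2\frac{k_L+k_R}2=\frac\Delta{2\rho}$ and $\sin^2\frac{k_L-k_R}2=\frac{\Delta\rho}2$. Therefore $(E-\frac{h_L+h_R}2)^2=(1-\frac\Delta{2\rho})(1-\frac{\Delta\rho}2)$, and $\rho$ runs from $\Delta/2$ at the centre of $\mathcal B$ to $1$ at its edges. An integration by parts in~\eqref{eq:rate} yields
\begin{equation}
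\label{eq:neelrate}
\Gamma_{\text{N\'eel}}=\frac2\pi\int_{\Delta/2}^1d\rho\;{\rm artanh}(\rho)\sqrt{\Big(1-\frac\Delta{2\rho}\Big)\Big(1-\frac{\Delta\rho}2\Big)} .
\end{equation}
For $\Delta\ge2$ the set $\mathcal B$ is empty and $\Gamma=0$.

\subsection{The Ising chain}
\label{sec:ising}

Consider now $H=-\frac12\sum_x(\sigma_x^1\sigma_{x+1}^1+h_x\sigma_x^3)$, where $\sigma^{1},\sigma^3$ are Pauli matrices and $h_L,h_R>0$. With two Majorana operators per site, $H=\frac14\sum\cH_{mm'}\gamma_m\gamma_{m'}$. The matrix $\cH$ is imaginary, Hermitian and tridiagonal, with nonzero off-diagonal entries. The matrix $C_{mm'}=\frac12\langle\gamma_{m'}\gamma_m\rangle$ evolves as before, and $S_A=\frac12\Tr s(P_AC(t)P_A)$. We take a pure short-ranged state of the form~\eqref{eq:state} with $p_\alpha=1$, where $\hat c_{\alpha,0}$ is now a $2\times2$ matrix.

On side $\alpha$, $\cH$ has a $2\times2$ symbol $\hat\cH(k)$ with eigenvalues $E=\pm\varepsilon_\alpha(k)$, where $\varepsilon_\alpha=(1+h_\alpha^2-2h_\alpha\cos k)^{1/2}$. Its orthonormal eigenvectors $e_\pm(k)$ can be chosen smooth for $0<|k|<\pi$. The proof of~\eqref{eq:main} requires three changes.

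First, $\omega$ acquires the band index $\pm$, the packets are multiplied by the corresponding eigenvector, and $\sin k$ is replaced by $v=dE/dk$. Eqs.~\eqref{eq:ortho} and~\eqref{eq:resol} persist because $e_\pm(k)$ is an orthonormal basis. Eq.~\eqref{eq:Cphi} holds with $\sC$ equal to $\hat c_{\alpha,0}(k)$ in this basis. A multiplet is the pair $(k,+),(k,-)$, whose velocities are opposite.

Second, $\varepsilon_\alpha$ is even and strictly increasing in $|k|$. Each open side thus carries one incoming and one outgoing wave at a given energy. Since $\cH$ is tridiagonal, $\cS(E)$ is constructed as in Section~\ref{sec:model}.

Third, each free packet in Section~\ref{sec:cross} is replaced by
\begin{equation}
e^{-iEt'}e^{ikj}\big[F_\xi(j-vt')\,e_\pm-iF'_\xi(j-vt')\,\partial_ke_\pm\big].
\end{equation}
In the residual, the coefficient of $F'_\xi$ is proportional to $\partial_k[(E-\hat\cH)e_\pm]=0$, so the residual is again $O(w^{-2})$. The added term has norm $O(1/w)$ and is pointwise $O(w^{-3/2})$. It therefore affects neither the estimate at the interface nor~\eqref{eq:Uphi}.

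The rest of the proof and the calculation of Section~\ref{sec:two} now apply unchanged. Complex conjugation sends $\cH\to-\cH$ and $C\to1-C$. Under $E\to-E$, therefore, $T$ is unchanged, $n_\alpha\to1-n_\alpha$ and $\nu_\pm\to1-\nu_\mp$. The negative energies thus cancel the factor $1/2$ in $S_A$. We conclude that \emph{Eqs.~\eqref{eq:rate} and~\eqref{eq:strict} hold in the Ising chain}, with $\mathcal B$ the overlap of the positive bands and $n_\alpha$ the Bogoliubov occupations.

For example, take all spins up, $h_L\ne h_R$, and overlapping bands. Then $n_\alpha=\frac12[1-(h_\alpha-\cos k_\alpha)/\varepsilon_\alpha]>0$, and the reflection probability~\cite{DRA}
\[
R=\frac{h_L^2+h_R^2-2h_Lh_R\cos(k_L-k_R)}{h_L^2+h_R^2-2h_Lh_R\cos(k_L+k_R)}
\]
lies strictly between $0$ and $1$ on $\mathcal B$. Hence~\eqref{eq:conj} fails for this quench. For small occupations the eigenvalues of~\eqref{eq:M} differ from its diagonal only by about $TRn_Ln_R$. This may be why the numerical data of~\cite{DRA} agreed with the conjecture.

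\section{Larger unit cells}
\label{sec:cells}

For periods larger than two, several members of a multiplet can reach the interface, each meeting a different partner. In this section $\cA=(0,\infty)$, $\tau=1$, and both halves have one fermion every $p\ge3$ sites. The fermions sit at $j\equiv0$ on the left and at $j\equiv d$ on the right, modulo $p$.

On each multiplet, $\sC$ projects on a single vector $u$. Its components on the momenta $k+2\pi m/p$ are $p^{-1/2}$ on the left and $p^{-1/2}e^{-2\pi imd/p}$ on the right. We label multiplets by these vectors and write $du$ for the measure on multiplets induced by $d\omega$. Multiplets with $\xi>1$ have no collisions and do not contribute. By cyclicity, $\tr s(\sQ\sC\sQ)=\tr s(\sC\sQ\sC)$, so~\eqref{eq:main} reads
\begin{equation}
\label{eq:crystal}
\Gamma=\int_{\xi<1}du\,\langle u|s(\sM)|u\rangle,\qquad\sM_{u'u}=\langle u'|\sQ|u\rangle,\qquad\int_{\xi<1}du=\frac2p .
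\end{equation}
Thus $\sM$ is a hopping matrix on a graph whose vertices are multiplets and whose edges are two-member collisions.

\subsection{Infinite clusters}

Consider the pure step, let $\epsilon=\sin(\pi/p)$, and suppose that
\begin{equation}
\label{eq:cond}
2\epsilon<\Delta<1-\epsilon .
\end{equation}
For any $0<\Delta<1$ this holds for all large $p$. For the value $\Delta=2/3$ used in~\cite{AR} it holds for $p\ge10$.

Take a multiplet on side $\alpha$, at distance $\xi$, that has a colliding member. Its fastest incoming member then collides too. This member has momentum within $\pi/p$ of $-\pi/2$, so $|E-h_\alpha|\le\epsilon$. On the other side $\beta$ we have $\Delta-\epsilon\le|E-h_\beta|\le\Delta+\epsilon<1$. That side is therefore open, and the collision partner starts at
\begin{equation}
\xi'=\frac{v_\beta}{v_\alpha}\,\xi\le\sqrt{\frac{1-(\Delta-\epsilon)^2}{1-\epsilon^2}}\;\xi<\xi .
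\end{equation}
The partner's multiplet again has a colliding member, so the argument repeats without end and produces distinct multiplets. Every link in this chain has a nonzero matrix element, of modulus $1/p$ in $\sC$ and $\sqrt{TR}$ in $\sQ$. Under~\eqref{eq:cond}, therefore, \emph{every quasiparticle that has reached the interface belongs to an infinite cluster}. The decomposition into finite multiplets, on which the usual quasiparticle picture rests, is lost.

The rate can still be evaluated with a controlled error. With $2x-1=\cos\theta$, one has $ds/d\theta=-\sin\theta\ln\tan(\theta/2)=\sum_{m\ge1}2\sin(2m\theta)/(4m^2-1)$, and so
\begin{equation}
s(x)=\sum_{m\ge1}\frac{1-\cos2m\theta}{m(4m^2-1)} .
\end{equation}
The $m$-th term is a nonnegative polynomial of degree $2m$ in $x\in[0,1]$. The terms with $m>q$ add up to at most $1/[4q(q+1)]$. Keeping $m\le q$ in~\eqref{eq:crystal} involves only the multiplets within $q$ edges of $u$. It gives a lower bound on $\Gamma$ with error at most $1/[2pq(q+1)]$.

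\subsection{Beyond the transmission coefficient}

Now add the conformal defect of~\cite{EP}. The hopping between sites $0$ and $1$ is multiplied by $\sqrt{T_0}$, with $0<T_0<1$. The fields $\sqrt{R_0}/2$ and $-\sqrt{R_0}/2$ are added on these two sites, where $R_0=1-T_0$. For $\Delta=0$, substitution in~\eqref{eq:scatt} gives
\begin{equation}
\cS=e^{-ik_L}\begin{pmatrix}-\sqrt{R_0}&\sqrt{T_0}\\ \sqrt{T_0}&\sqrt{R_0}\end{pmatrix},\qquad
\sQ=\begin{pmatrix}T_0&\sqrt{T_0R_0}\\ \sqrt{T_0R_0}&R_0\end{pmatrix}\ \text{ on each collision}.
\end{equation}

Let $r$ be the number of colliding members of a multiplet. Two incoming members both collide when $\xi$ is smaller than both speeds. For $0<a<\pi$ one has $\int_0^{\pi-a}\min[\sin k,\sin(k+a)]\,dk=2[1-\sin(a/2)]$. Counting ordered pairs on both sides, we find
\begin{equation}
\label{eq:pairs}
\int du\;r(r-1)=\frac4\pi\sum_{1\le m<p/2}\Big(1-\sin\frac{\pi m}p\Big)>0 .
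\end{equation}

At $\Delta=0$, collisions preserve $\xi$ and $k$. A cluster is then two multiplets joined by $r$ collisions, which involve consecutive values of $m$. The matrix $\sM$ is $2\times2$, with diagonal entries $rT_0/p$ and $1-rT_0/p$. Its eigenvalues are $\frac12\pm y_d$, where
\begin{equation}
y_d^2=\Big(\frac12-\frac{rT_0}p\Big)^2+\frac{T_0R_0}{p^2}\Big|\sum_{m=1}^re^{2\pi imd/p}\Big|^2,\qquad
\Gamma=\int du\;s\Big(\frac12+y_d\Big).
\end{equation}
For $r\ge2$ and $d\not\equiv0$ we have $y_d<y_0$. By~\eqref{eq:pairs}, such multiplets have positive measure. Hence \emph{shifting the right pattern from $d=0$ to $d=1$ strictly increases the rate}. The shift changes neither $T$ nor the bulk states, up to translation. These data alone therefore do not determine the entropy.

Finally, take $d=0$ and add a small step $\Delta>0$ to the same defect. The partner of a member with momentum $k$ now starts at $\xi'$, where
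\[
(\xi'/\xi)^2=1-\Delta(\Delta\pm2\cos k)/\sin^2k
\]
and the sign depends on the side. For $\Delta<2$ this function of $k$ has poles exactly at the multiples of $\pi$. It is therefore not invariant under the momentum difference of two incoming members. It follows that, apart from finitely many $k$, the $r$ partners of a multiplet lie in $r$ \emph{different} multiplets.

Fix a sequence $\Delta\to0^+$, a multiplet $u$ outside a null set, and an integer $q$. Each collision changes $\xi$ and $k$ by $O(\Delta)$. For small $\Delta$, all multiplets within $q$ edges of $u$ thus have exactly $r$ collisions, all with $E\in\mathcal B$. On this finite subgraph, the continuity of $\cS$ gives
\begin{equation}
\sM-\frac12=\Big(\frac{rT_0}p-\frac12\Big)\Sigma+\frac{\sqrt{T_0R_0}}p\,\mathsf K+o(1).
\end{equation}
Here $\Sigma=1$ on the left and $\Sigma=-1$ on the right, and $\mathsf K$ is the adjacency matrix. The matrices $\Sigma$ and $\mathsf K$ anticommute, $\|\mathsf K\|\le r$, and $\langle u|\mathsf K^2|u\rangle=r$ because the neighbours of $u$ are distinct. Consequently
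\begin{equation}
\limsup\,\langle u|(\sM-\tfrac12)^{2q}|u\rangle\le y_0^{2q},\qquad
\lim\,\langle u|(\sM-\tfrac12)^2|u\rangle=y_0^2-\frac{T_0R_0}{p^2}\,r(r-1).
\end{equation}

The first relation holds for every $q$. So every weak limit of the spectral measure of $\sM-\frac12$ in the vector $u$ is supported in $[-y_0,y_0]$. The function $s(\frac12+y)+2y^2$ decreases with $|y|$, so on this interval $s(\frac12+y)\ge s(\frac12+y_0)+2(y_0^2-y^2)$. The second relation then gives
\[
\liminf\,\langle u|s(\sM)|u\rangle\ge s(\tfrac12+y_0)+2T_0R_0\,r(r-1)/p^2 .
\]
Fatou's lemma and~\eqref{eq:pairs} yield, for every $p\ge3$,
\begin{equation}
\label{eq:jump}
\liminf_{\Delta\to0^+}\Gamma(\Delta)\ \ge\ \Gamma(0)+\frac{8T_0R_0}{\pi p^2}\sum_{1\le m<p/2}\Big(1-\sin\frac{\pi m}p\Big).
\end{equation}
\emph{The growth rate is discontinuous at $h_L=h_R$}, so the limits $t\to\infty$ and $\Delta\to0$ do not commute. At $\Delta=0$ the same two fermions meet in several collisions, and the amplitudes add coherently. Any step sends the collisions to different partners and removes this interference.

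\section{Analytic benchmarks}
\label{sec:checks}

We report no numerical data, but several limits can be compared with earlier work.

For a N\'eel state on the right, the vacuum on the left and $A=[-\ell,0]$, the only occupied member of a cluster that enters $A$ is the transmitted one. Its occupation is $T/2$. Eq.~\eqref{eq:main} gives $S_A\simeq\int_0^\pi\frac{dk_L}{2\pi}\min(v_Lt,\ell)\,s(T/2)$, which is the entropy formula of~\cite{AR}.

For a domain wall, $n_L=1$ and $n_R=0$, the integrand of~\eqref{eq:rate} is $s(T)$, as in~\cite{EP,CSRC}. For the completely filled chain, which is stationary, $\nu_+=1$ and $\nu_-=0$, so $\Gamma=0$.

For $T=1$ the matrix $\sQ$ is diagonal. The multiplets then decouple, and~\eqref{eq:main} reduces to the semiclassical prescription of~\cite{BFPC,BTC}. In particular,~\eqref{eq:interval} becomes $\ln2\int_0^\pi\frac{dk}\pi\min(2vt,\ell)$, and~\eqref{eq:neelrate} tends to $(2/\pi)\ln2$ as $\Delta\to0$.

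Lastly, the eigenvalues in~\eqref{eq:rate} obey $\nu_+\nu_-=Tn_L(1-n_R)$ and $(1-\nu_+)(1-\nu_-)=Tn_R(1-n_L)$. These are the charge-transfer probabilities of Levitov and Lesovik~\cite{LL}. For two-site states, the rate is thus the one suggested by combining their steady-state formula with the relation between noise and entanglement of Klich and Levitov~\cite{KL}. Section~\ref{sec:cells} shows that no such formula in terms of $T$ and $n_{L/R}$ extends to larger unit cells.

\section{Conclusions}
\label{sec:conc}

We have proved the hydrodynamic limit~\eqref{eq:main} for the entropies of two free-fermion chains joined at an interface, starting from periodic Gaussian states. The entropy is carried by clusters, in which the initial state links quasiparticles born at the same place and the interface links those that arrive together with the same energy. For two-site states the clusters have at most four members. This solves the N\'eel quench left open in~\cite{DRA,AR} and corrects the rate~\eqref{eq:conj} in both the XX and the Ising chain. For larger unit cells the clusters can be infinite, and interference between collisions changes the leading term of the entropy.

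Several questions remain. We have not bounded the rate of convergence in~\eqref{eq:main}. For infinite clusters we have a convergent expansion but no closed form. It would be useful to know whether their graphs are almost surely trees when $h_L\ne h_R$, since the scattering phases would then drop out of~\eqref{eq:crystal}. The crossover that smooths the jump~\eqref{eq:jump} at finite times also remains to be determined. Finally, our method relies on Gaussianity, and it is open whether similar clusters appear in interacting integrable chains.

\end{document}
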